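\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\SSS}{\mathcal S}

\title{Chabauty closures of spaces of Fuchsian lattices:\\ polygons, covers and grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sub_S(G)$ be the space of lattices in $G=\PSL_2(\RR)$ whose quotient is a given orbifold $S$. Biringer, Lazarovich and Leitner proved that its Chabauty boundary is a neighborhood deformation retract in its closure, and that the closure is simply connected unless $S$ has low complexity. Their argument rests on a continuity theorem for conformal grafting. We give short proofs of all three results.

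Dirichlet polygons show that the closure is locally semialgebraic, which yields the retraction without grafting. The conjugation action reduces simple connectivity to a question at a single point. Continuity of grafting follows from Ahlfors' version of the Schwarz lemma.
\end{abstract}

\section{Introduction}

The closed subgroups of a Lie group $G$ form a compact metrizable space $\Sub(G)$. In this \emph{Chabauty topology}, $H_n\to H$ when every element of $H$ is a limit of elements $h_n\in H_n$, and all accumulation points of such sequences belong to $H$. Pourezza and Hubbard \cite{HP} identified $\Sub(\RR^2)$ with the $4$-sphere, and Kloeckner \cite{Kl} showed that $\Sub(\RR^n)$ is stratified and simply connected. For $G=\PSL_2(\RR)$, the group considered from now on, Harvey \cite{Har} studied limits of lattices, Baik and Clavier \cite{BC} studied limits of cyclic groups, and Warakkagun \cite{Wa} proved that the space of torsion-free discrete subgroups is path connected.

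Fix a point $o\in\HH^2$ and a unit vector there, so that discrete subgroups correspond to oriented hyperbolic orbifolds with a base vector. Let $S$ be an oriented $2$-orbifold that admits a finite area hyperbolic metric, and write
\[
U=\Sub_S(G)=\{\text{lattices }\Gamma<G\text{ with }\Gamma\backslash\HH^2\cong S\},\qquad Z=\overline U,\qquad B=Z\setminus U .
\]

\subsection{The closure and its boundary}

The \emph{$\epsilon$-end neighborhood} $U^\epsilon$ consists of those $\Gamma\in U$ whose quotient has a closed geodesic shorter than $\epsilon$, or which contain a parabolic moving $o$ less than $2\epsilon$. The following is the retraction theorem of Biringer, Lazarovich and Leitner \cite{BLL}.

\begin{theorem}[Retraction]\label{thm:A}
There is a universal $\epsilon_0>0$ such that for every $S$ and every $\epsilon<\epsilon_0$, the neighborhood $U^\epsilon\cup B$ of $B$ strongly deformation retracts onto $B$.
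\end{theorem}

In \cite{BLL} the retraction is built by grafting along short curves while moving the base vector, and its continuity is checked against each kind of boundary group. We instead record the sides of the Dirichlet polygon of a lattice as a measure with boundedly many atoms. The moments of this measure give local embeddings of $Z$ in Euclidean space, and Poincar\'e's polygon theorem shows that the images are semialgebraic. The retraction then comes from a straight line homotopy. Reading Chabauty convergence from Dirichlet polygons is an old idea, see \cite{Har,CEG}. Our last step, a flow that shortens all shortest geodesics, is in the spirit of Ji and Wolpert \cite{JW}.

Call cusps and cone points \emph{marked points}. Give each cusp \emph{weight} $2$ and each cone point weight $1$, and let $W$ be the total weight of $S$.

\begin{theorem}[Simple connectivity]\label{thm:B}
If $6\operatorname{genus}(S)+W\ge 8$, then $Z$ is simply connected.
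\end{theorem}

The hypothesis in \cite{BLL} is that $S$ contains a four-holed sphere or one-holed torus bounded by geodesics or cusps. This implies ours, since a complementary disc of such a subsurface has weight at least $2$.

The proof in \cite{BLL} is an induction over the strata of $B$ using Van Kampen's theorem. It requires a list of the strata, a count of their ends, and the identification of the smallest ones with lens spaces. We keep two of its ideas, the use of the thrice punctured sphere and of twist generators for the mapping class group. But we construct a section of the universal cover of $Z$ directly. Every group in $B$ has conjugates near one fixed unipotent group, so that is the only point where anything needs checking.

\subsection{Grafting}

Although the two proofs above do not use grafting, the continuity theorem of \cite{BLL} is of independent interest. It extends work of Fortier Bourque \cite{FB}.

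\medskip\noindent\textbf{Theorem \ref{thm:C}} (Informal version)\textbf{.} \emph{Conformal grafting along geodesics of bounded length is continuous in the smooth topology on vectored hyperbolic orbifolds. The orbifolds may have infinite type, and the grafted cylinders may have infinite height.}\medskip

The difficulty is to bound the uniformized metric from below. In \cite{BLL} this is done with estimates on moduli of annuli and a quasiconformal model built from right angled hexagons. We write down a negatively curved conformal metric and apply Ahlfors' lemma \cite{Ah}. The concluding normal families argument follows the plan of \cite{BLL}.

\subsection{Outline}

Section \ref{sec:back} collects classical facts and two lemmas on limits. Sections \ref{sec:ret} and \ref{sec:loops} prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:graft} treats grafting and is independent of those two sections. No result of \cite{BLL} is assumed.

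\section{Background on lattices and their limits}\label{sec:back}

\subsection{Classical facts}

We regard $G$ as $\mathrm{SO}^0(2,1)\subset M_3(\RR)$, with Lie algebra $\mathfrak g$, and write $|\cdot|$ for the Euclidean norm on matrices. Conjugation of subgroups and representations by $g$ is written $g\,\cdot$. It preserves $U$, $Z$ and $B$.

An \emph{admissible geodesic} is either a simple closed geodesic missing the cone points (\emph{regular}), or an embedded arc between two cone points of order $2$, traversed twice (\emph{degenerate}). A simple closed curve of infinite order in $\pi=\pi_1^{\rm orb}(S)$ either surrounds a cusp or is homotopic to an admissible geodesic. We use the following facts.

\begin{itemize}
\item[(F1)] Discrete groups converge to a discrete group if and only if the vectored quotients converge smoothly. That is, each compact subset of the limit quotient eventually embeds in the approximating quotients, by maps whose lifts to $\HH^2$ converge smoothly to the identity \cite{CEG}, \cite[Ch.~8]{Ka}.

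\item[(F2)] (Margulis lemma and thick--thin decomposition \cite{Ka}.) There is $\epsilon_0>0$ such that, in any discrete subgroup of $G$, infinite order elements moving a given point less than $2\epsilon_0$ have the same fixed points at infinity. A primitive such element represents a cusp or an admissible geodesic. Distinct admissible geodesics shorter than $\epsilon_0$ are disjoint.

\item[(F3)] The space $\R$ of holonomies $\pi\to G$ of marked finite area structures on $S$ is a principal $G$-bundle over Teichm\"uller space. The latter is a cell, and the lengths of disjoint admissible geodesics are part of a global system of Fenchel--Nielsen coordinates. The map $q:\R\to U$, $q(\rho)=\rho(\pi)$, is continuous and onto. Its fibers are the orbits of the free, properly discontinuous action of $\Aut^+$, the group of automorphisms of $\pi$ induced by orientation preserving homeomorphisms \cite{Har}, \cite[Ch.~13]{Th}.

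\item[(F4)] (Mumford compactness \cite{Bers}.) For each $\epsilon>0$, the set $U\setminus U^\epsilon$ is compact.
\end{itemize}

Only finitely many rotation angles occur in the groups of $U$. So their elliptic elements lie in a closed subset of $G$ that consists of elliptics. We refer to this as \emph{bounded torsion}.

\subsection{Limits}

\begin{lemma}[Discrete limits]\label{lem:disc}
Every discrete group in $B$ is a lattice with a cusp. The map $q$ is a covering, so $U$ is a manifold and is open in $Z$.
\end{lemma}

\begin{proof}
Let $\Gamma_n\in U$ converge to a discrete group $\Gamma$, with quotients $X_n$ and $X$. By (F1), $X$ has finite area, and if $X$ is compact then $X\cong S$. This proves the first claim.

Now suppose $\Gamma=q(\rho)$. Remove small cusp neighborhoods from $X$ to get a compact set $K$, and embed $K$ in $X_n$ by (F1). The induced homomorphisms $\rho_n:\pi\to\Gamma_n$ converge to $\rho$. By bounded torsion, the boundary curves of $K$ have infinite order in $\Gamma_n$ for large $n$. So each component of $X_n\setminus K$ has Euler characteristic $\chi\le0$. Since $\chi(K)=\chi(X_n)$, each has $\chi=0$, and one that contains a cusp is a punctured disc. As $X_n$ has as many cusps as $K$ has boundary curves, there are no other components.

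Hence $\rho_n\in\R$ and $q(\rho_n)=\Gamma_n$. Thus $q$ is open, and so is a covering by (F3). Finally, a locally compact subspace is open in its closure.
\end{proof}

If $\xi\in\mathfrak g$ is hyperbolic or nilpotent, with translation length $\ell\geq 0$, then $e^\xi-e^{-\xi}=2\frac{\sinh\ell}{\ell}\,\xi$. So $\exp$ is a proper embedding on the cone of such $\xi$, and we call its inverse $\log$. In particular, within this cone,
\begin{equation}\label{eq:cyc}
\xi_n\to0\ \text{ and }\ \xi_n/|\xi_n|\to u\quad\Longrightarrow\quad\langle e^{\xi_n}\rangle\to\exp(\RR u).
\end{equation}
Let $A(\alpha)$ be the group of translations along a geodesic $\alpha$, and let $A'(\alpha)$ be the full stabilizer of $\alpha$.

\begin{lemma}[Non-discrete limits]\label{lem:thin}
Let $\Gamma_n\in U$ converge to a non-discrete group $H$. Along a subsequence, there are primitive infinite order elements $\gamma_n=e^{\xi_n}\in\Gamma_n$, with $\xi_n\to0$ and $\xi_n/|\xi_n|\to u$, such that:
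\begin{enumerate}
\item in any compact subset of $G$, for large $n$, every element of $\Gamma_n$ is a power of $\gamma_n$ or a half-turn reversing its axis;
\item $H=\exp(\RR u)$, unless $u$ is hyperbolic with axis $\alpha$ and the $\Gamma_n$ contain such half-turns, in which case $H=A'(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are nontrivial $\gamma_n\in\Gamma_n$ tending to $1$. They have infinite order by bounded torsion, and we replace them by primitive roots. If $g_n\in\Gamma_n$ is bounded, then $g_n\gamma_ng_n^{-1}\to1$, so by (F2) $g_n$ preserves the fixed set of $\gamma_n$ at infinity. The stabilizer of that set in $\Gamma_n$ is $\langle\gamma_n\rangle$ or infinite dihedral. This gives (1).

For (2), apply \eqref{eq:cyc}. The half-turns, if any, have their centers spaced more and more finely along the axis of $\gamma_n$. That axis converges if $u$ is hyperbolic, and leaves every compact set if $u$ is nilpotent.
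\end{proof}

\section{Dirichlet polygons and the retraction}\label{sec:ret}

We work in the Klein disc, with $o$ at the origin. For $r>0$, let $U_r$ be the set of $\Gamma\in U$ with no elliptic fixed point at distance less than $r$ from $o$, and let $Z_r=\overline{U_r}$. Groups in $Z_r$ satisfy the same condition, so $Z_r\cap U=U_r$.

By bounded torsion, $Z_r$ is a neighborhood in $Z$ of any group whose elliptic fixed points are all farther than $r$ from $o$. The elliptic fixed points of a group in $Z$ form a discrete set or a geodesic, by Lemma \ref{lem:thin}. Hence \emph{every point of $Z$ has a conjugate in the interior of some $Z_r$.}

\subsection{The Dirichlet measure}

Define a semialgebraic injection of $G\setminus\{1\}$ into the open unit ball of $M_3(\RR)$ by
\[
j(g)=\frac{g-1}{|g-1|\,(1+|g-1|)}.
\]
This map blows up the identity: in the notation of Lemma \ref{lem:thin}, $j(\gamma_n^{\pm1})\to\pm u$.

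Let $H\in Z_r$ be discrete. Write $L_\gamma$ for the bisector of $o$ and $\gamma o$, and $D(H)$ for the Dirichlet polygon centered at $o$. Let $s_H(\gamma)$ be the Euclidean length of $D(H)\cap L_\gamma$, and set
\[
\mu_H=\sum_{\gamma\in H\setminus\{1\}}s_H(\gamma)\,\delta_{j(\gamma)} .
\]
The atoms correspond to the side pairings, which generate $H$. For $H\in U_r$ there are at most $m$ of them, where $m$ depends only on $S$ \cite[\S10.5]{Be}.

If $H\in Z_r$ is not discrete, and has Lie algebra $\RR u$ with $|u|=1$, set
\[
\mu_H=s_H\,(\delta_u+\delta_{-u}),\qquad
s_H=\begin{cases}2&\text{if $H$ is connected,}\\ 1+\tanh d(o,\alpha)&\text{if }H=A'(\alpha).\end{cases}
\]

\begin{proposition}[Continuity of the measure]\label{prop:mu}
The map $H\mapsto\mu_H$ is injective and weakly continuous on $Z_r$. Each $\mu_H$ has at most $m$ atoms.
\end{proposition}

\begin{proof}
A discrete group is generated by the preimages of its atoms, which lie in the open ball. The atoms of a non-discrete group lie on the unit sphere and determine its Lie algebra, and their mass distinguishes $A(\alpha)$ from $A'(\alpha)$. This proves injectivity.

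Since $U_r$ is dense in $Z_r$, the other claims follow if $\mu_{\Gamma_n}\to\mu_H$ along a subsequence whenever $\Gamma_n\in U_r$ and $\Gamma_n\to H$. Write $D_n=D(\Gamma_n)$.

\smallskip\noindent\emph{Case 1: $H$ is discrete.} If $d(o,\gamma o)>R$, the chord $L_\gamma$ has Euclidean length at most $2/\cosh(R/2)$. As $D_n$ has at most $m$ sides, such elements contribute little when $R$ is large. For generic $R$, the remaining elements of $\Gamma_n$ converge bijectively to those of $H$. So it suffices to show that $s_{\Gamma_n}(\gamma_n)\to s_H(\gamma)$ when $\gamma_n\in\Gamma_n$ converges to $\gamma\in H\setminus\{1\}$.

All but countably many points $z\in L_\gamma$ lie on no other bisector of $H$. Let $z_n\in L_{\gamma_n}$ tend to such a point. Whether $z_n\in D_n$ is decided by a bounded set of group elements, and the corresponding inequalities are strict in the limit. So for large $n$, we have $z_n\in D_n$ exactly when $z\in D(H)$. Dominated convergence gives the claim.

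\smallskip\noindent\emph{Case 2: $H$ is not discrete.} Take $\gamma_n$ from Lemma \ref{lem:thin}. The Dirichlet region of $\langle\gamma_n\rangle$ is the strip between $L_{\gamma_n}$ and $L_{\gamma_n^{-1}}$. Both chords converge to the diameter $\Lambda$ perpendicular at $o$ to the curve $\exp(\RR u)o$, and the Euclidean area of the strip tends to $0$.

For large $n$, any other side of $D_n$ comes from an element $\gamma\notin\langle\gamma_n\rangle$, and $d(o,\gamma o)\ge2r$ by Lemma \ref{lem:thin}(1). This side and $o$ span a triangle in the strip of Euclidean height at least $\tanh r$. So its length tends to $0$.

It remains to measure the two long sides. Let $z_n\in L_{\gamma_n^{\pm1}}$ tend to $z\in\Lambda$. Then $z_n\in D_n$ unless some point of $E_n=(\Gamma_n\setminus\langle\gamma_n\rangle)o$ is closer to $z_n$ than $o$ is.

If $H$ is connected, $E_n$ leaves every compact set, so $z_n\in D_n$ for large $n$. If $H=A'(\alpha)$, then $E_n$ converges to the mirror image of the curve $A(\alpha)o$ in $\alpha$. So eventually $z_n\in D_n$ if $z$ is on the same side of $\alpha$ as $o$, and $z_n\notin D_n$ if $z$ is on the other side. In both cases $s_{\Gamma_n}(\gamma_n^{\pm1})\to s_H$.
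\end{proof}

\subsection{Semialgebraic charts}

Recall that first order formulas over the reals define semialgebraic sets (Tarski--Seidenberg). In particular, semialgebraic images, closures and differences of such sets are semialgebraic. Semialgebraic sets are locally contractible \cite[Chs.~2 and 9]{BCR}.

\begin{proposition}[Local structure]\label{prop:semi}
The pair $(Z_r,Z_r\cap B)$ is homeomorphic to a pair of semialgebraic sets. Consequently $Z$ and $B$ are locally contractible, and $Z$ embeds in a Euclidean space.
\end{proposition}

\begin{proof}
Let $\Phi(H)$ be the vector of $\mu_H$-integrals of all monomials of degree at most $2m$. Polynomials of this degree take arbitrary values on any $2m$ points, so $\Phi(H)$ determines $\mu_H$. By Proposition \ref{prop:mu}, $\Phi$ embeds the compact space $Z_r$. We have $\Phi(Z_r)=\overline{\Phi(U_r)}$ and $\Phi(Z_r\cap B)=\Phi(Z_r)\setminus\Phi(U_r)$, so it suffices to show that $\Phi(U_r)$ is semialgebraic.

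For $k\le m$, consider the tuples $(g_1,\dots,g_k)\in G^k$ with the following properties.
\begin{enumerate}
\item The points $o,g_1o,\dots,g_ko$ are distinct. The half-planes $d(z,o)\le d(z,g_io)$ cut out a finite area polygon $D$, with one side $e_i$ on each $L_{g_i}$.
\item Each $g_i^{-1}$ is some $g_{i'}$, and $g_i(e_{i'})=e_i$.
\item Each cycle of finite vertices has angle sum $2\pi/n$, where $n$ is $1$ or the order of a cone point of $S$. Each cycle of ideal vertices has parabolic cycle transformation.
\item The orbifold obtained by gluing the sides of $D$ is homeomorphic to $S$.
\item The vertices with $n>1$, and the fixed points of those $g_i$ that have order two, are at distance at least $r$ from $o$.
\end{enumerate}
There are finitely many possible gluing patterns and choices of the integers $n$, and these decide (4). For each choice, the other conditions are first order in the matrix entries. Here an angle sum is a bounded product of unit complex numbers, together with inequalities that count how often the partial sums pass multiples of $\pi$. So these tuples form a semialgebraic set.

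The side pairings of any $\Gamma\in U_r$ satisfy (1)--(5). Conversely, Poincar\'e's polygon theorem \cite{Mas} says that a tuple satisfying (1)--(3) generates a discrete group $\Gamma$, with fundamental polygon $D$ and with quotient the glued orbifold. Since $D(\Gamma)\subset D$ and both are fundamental polygons, they coincide. An elliptic fixed point nearest to $o$ lies in $D$, so (4) and (5) give $\Gamma\in U_r$.

Finally, $\Phi(\Gamma)$ is a semialgebraic function of the tuple, because the side lengths of $D$ and the points $j(g_i)$ are. Hence $\Phi(U_r)$ is semialgebraic.

The interiors of the conjugates of the sets $Z_r$ cover $Z$. This gives local contractibility. A finite subcover and a partition of unity give an embedding of $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Embed $Z$ in $\RR^d$. By Borsuk's theorem \cite[Theorem A.7]{Hat}, a compact, locally contractible subset of $\RR^d$ is a retract of a neighborhood. Let $r_Z$ and $r_B$ be such retractions for $Z$ and $B$. Then
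\[
F_t(H)=r_Z\big((1-t)H+t\,r_B(H)\big),\qquad 0\le t\le1,
\]
is defined for $H\in Z$ near $B$. It fixes $B$ pointwise, starts at the inclusion and ends in $B$.

Let $\lambda(\gamma)$ be the translation length of $\gamma$ if $\gamma$ is hyperbolic, and $\frac12d(o,\gamma o)$ if $\gamma$ is parabolic. Let $f(\Gamma)$ be the minimum of $\lambda$ over the infinite order elements of $\Gamma$, so that $U^\epsilon=\{f<\epsilon\}$. On the manifold $U$, the function $f$ is locally a minimum of finitely many smooth positive functions. By (F4), the sets $U^\epsilon\cup B$ therefore form a neighborhood basis of $B$.

So, given $\epsilon<\epsilon_0$, there is $\epsilon'<\epsilon$ such that $F_t$ deforms $U^{\epsilon'}\cup B$ into $B$ within $U^\epsilon\cup B$. This already gives a deformation retraction in $Z$ for small end neighborhoods, which is the statement in \cite{BLL}. To stay inside the given neighborhood, we first push $U^\epsilon$ into $U^{\epsilon'}$.

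At a point where $f<\epsilon_0$, the minimum is attained by disjoint admissible geodesics and at most one pair of parabolics $\gamma^{\pm1}$, by (F2). We can shorten all these geodesics to first order by (F3). By moving the base point, which changes no lengths, we can also decrease $\lambda(\gamma)$. For a tangent vector, decreasing all the minimizers is an open convex condition. A partition of unity therefore gives a vector field on $\{f<\epsilon_0\}$ satisfying it everywhere.

Multiply this field by a nonnegative, compactly supported function that is positive on the compact set $\{\epsilon'\le f\le\epsilon\}$. The resulting flow is the identity near $B$ and never increases $f$. On that compact set it decreases $f$ at a definite rate. So it carries $U^\epsilon$ into $U^{\epsilon'}$ in bounded time. Follow it by $F_t$. \qed

\section{Covers of the closure}\label{sec:loops}

Throughout this section, assume $6\operatorname{genus}(S)+W\ge8$. The space $Z$ is connected by (F3) and locally contractible by Proposition \ref{prop:semi}. So it has a universal cover $\tilde Z$, on which the universal cover $\tilde G$ of $G$ acts, commuting with the deck group. We will show that $\tilde Z\to Z$ has a section.

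\subsection{The action of $G$}

By a \emph{pair of pants} we mean an embedded three-holed sphere in $S$, free of cone points, whose boundary curves have infinite order. We orient these curves so that the pants lies on their left.

Our hypothesis ensures that one exists. In genus zero, partition the marked points into three sets of weight at least $2$. In positive genus, cut open a handle whose boundary curve has infinite order.

Given a pair of pants, use (F3) to shrink its geodesic boundary curves to length zero, keeping the base point in its thick part. The pants converges to the thrice punctured sphere, while its boundary recedes from the base point. After conjugating, we obtain $\rho_n\in\R$ with the following property, where $\Gamma(2)<\PSL_2(\ZZ)$ is the level two congruence subgroup.
\begin{itemize}
\item[(P)] We have $q(\rho_n)\to\Gamma(2)$. The holonomies of the three boundary curves converge to parabolics that are conjugate to one another in $\PSL_2(\ZZ)$.
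\end{itemize}

\begin{lemma}[The center acts trivially]\label{lem:act}
The action of $\tilde G$ on $\tilde Z$ descends to $G$, and $\PSL_2(\ZZ)$ fixes every lift of $\Gamma(2)$.
\end{lemma}

\begin{proof}
By compactness of $Z$, there is a connected neighborhood $O$ of $1\in\tilde G$ such that each $O\cdot H$, $H\in Z$, lies in an evenly covered open set. An element of $O$ that fixes $H$ then fixes all lifts of $H$. If $\xi$ is nilpotent, then $\exp_{\tilde G}\xi$ has a conjugate in $O$, so it has the same property.

Apply this to the generators $P_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $P_2=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ of $\PSL_2(\ZZ)$, which normalize $\Gamma(2)$. Their lifts $\tilde P_1,\tilde P_2$ along one-parameter subgroups fix every lift of $\Gamma(2)$.

The path $P_1^tP_2^tP_1^t$, $0\le t\le1$, moves $(1,0)$ along $(1-t^2,-t)$ and ends at a quarter turn of $\RR^2$. Hence $(\tilde P_1\tilde P_2\tilde P_1)^2$ generates the center of $\tilde G$; compare \cite[\S10]{Mi}. The center thus acts by deck transformations with a fixed point, so it acts trivially.
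\end{proof}

By (F3), $\pi_1\R$ is generated by a loop in a $G$-orbit. So Lemma \ref{lem:act} implies that $q$ lifts to $\tilde Z$. Every lift is $G$-equivariant, since $G$ is connected, and any two lifts differ by a deck transformation.

\subsection{One lift for each curve}

Let $\C\subset\pi$ be the set of infinite order elements represented by oriented simple closed curves. A curve around a cusp is admitted only with the cusp on its right. The holonomies of all such peripheral curves are conjugate to $e^\nu$, for a fixed unit nilpotent $\nu\in\mathfrak g$.

Put $N=\exp(\RR\nu)$. By Lemma \ref{lem:thin}, no other group in $Z$ contains $N$. With \eqref{eq:cyc} and Lemma \ref{lem:disc}, this shows that
\begin{equation}\label{eq:orbit}
N\in\overline{G\cdot H}\quad\text{for every }H\in B .
\end{equation}
Indeed, $H$ contains a parabolic or some $A(\alpha)$, and in either case it has a subgroup with conjugates converging to $N$.

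Fix a closed neighborhood $V$ of $N$ in $Z$ that admits a section $s:V\to\tilde Z$. For small $\delta>0$ and $c\in\C$, let
\[
\Omega=\big\{\xi\in\mathfrak g:\ 0<|\xi|<\delta,\ \big|\xi/|\xi|-\nu\big|<\delta\big\},\qquad
\R_c=\{\rho\in\R:\log\rho(c)\in\Omega\}.
\]
By \eqref{eq:cyc} we can fix $\delta$ so that $q(\R_c)\subset V$ for all $c$. Conversely, Lemma \ref{lem:thin} and (F2) give an open set $V'$, with $N\in V'\subset V$, such that
\begin{equation}\label{eq:cover}
U\cap V'\subset\bigcup_{c\in\C}q(\R_c).
\end{equation}

Each $\R_c$ is nonempty and connected. To see this, note that by (F3) the map $\rho\mapsto\log\rho(c)$ is an open surjection onto the set of hyperbolic elements of $\mathfrak g$, or onto the orbit of $\nu$ if $c$ is peripheral. Both targets meet $\Omega$ in a nonempty connected set. The fibers are connected too: each is a bundle over a level set of a length coordinate, or over all of Teichm\"uller space, whose fiber is a connected centralizer.

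Hence there is a unique lift $\sigma_c:\R\to\tilde Z$ of $q$ that agrees with $s\circ q$ on $\R_c$. By uniqueness,
\begin{equation}\label{eq:nat}
\sigma_{\phi(c)}(\rho)=\sigma_c(\rho\circ\phi)\qquad\text{for }\phi\in\Aut^+ .
\end{equation}

\begin{lemma}[Invariance]\label{lem:inv}
Every lift of $q$ is $\Aut^+$-invariant. In particular, $\sigma_c$ depends only on the topological type of the oriented curve $c$.
\end{lemma}

\begin{proof}
If $\phi$ fixes some $c\in\C$, then $\sigma_c$ is $\phi$-invariant by \eqref{eq:nat}, and hence so is every lift. We show that such $\phi$ generate $\Aut^+$.

The mapping class group of $S$ is generated by Dehn twists and by half twists exchanging two marked points of the same kind \cite[\S4.4]{FM}. Each twist preserves the oriented curve that defines it, and that curve has infinite order. So the twist is induced by an automorphism fixing an element of $\C$.

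It remains to treat inner automorphisms. Conjugation by $c$ fixes $c$, so it suffices that $\C$ generates $\pi$. The standard handle and cusp generators lie in $\C$ up to inversion. For a loop $x$ around a cone point, choose a curve $c$ that is nonseparating or, in genus zero, bounds a disc of weight $2$ missing that point. Band $c$ with $x$. The new simple curve is nonseparating or bounds a disc of weight $3$, so it also lies in $\C$. Thus $x$ lies in the normal subgroup $\langle\C\rangle$.
\end{proof}

\subsection{Comparing the lifts}

\begin{lemma}[Two relations]\label{lem:rel}\leavevmode
\begin{enumerate}
\item If $c_1,c_2$ are boundary curves of a pair of pants, then $\sigma_{c_1}=\sigma_{c_2}$.
\item If $\sigma_c=\sigma_{c^{-1}}$ for one curve $c$ with regular geodesic, then this holds for all nonperipheral $c\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two lifts of $q$ are equal as soon as they have the same limit along some sequence in $\R$, because the deck group acts freely.

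(1) Take $\rho_n$ as in (P), with $\rho_n(c_i)\to\gamma_i$. Choose $g\in G$ with $\log(g\gamma_1g^{-1})\in\Omega$, and $k\in\PSL_2(\ZZ)$ with $k\gamma_2k^{-1}=\gamma_1$. For large $n$ we have $g\cdot\rho_n\in\R_{c_1}$ and $gk\cdot\rho_n\in\R_{c_2}$, and the images of both sequences under $q$ tend to $g\cdot\Gamma(2)$. By equivariance,
\[
\sigma_{c_1}(\rho_n)\to x:=g^{-1}s(g\cdot\Gamma(2)),\qquad \sigma_{c_2}(\rho_n)\to k^{-1}x .
\]
These limits agree by Lemma \ref{lem:act}.

(2) A degenerate $c$ is conjugate to its inverse, so Lemma \ref{lem:inv} applies. For the regular case, fix a hyperbolic $\xi\in\Omega$ with axis $\alpha$, and a half-turn $\iota$ reversing $\alpha$. Given $c$, choose $\rho_n$ with $\rho_n(c)=e^{\xi/n}$. Then $\rho_n\in\R_c$ and $\iota\cdot\rho_n\in\R_{c^{-1}}$. By Lemma \ref{lem:thin}, the images of both sequences tend to $A(\alpha)$. So
\[
\sigma_c(\rho_n)\to s(A(\alpha)),\qquad\sigma_{c^{-1}}(\rho_n)\to\iota\, s(A(\alpha)).
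\]
Thus $\sigma_c=\sigma_{c^{-1}}$ exactly when $\iota$ fixes $s(A(\alpha))$, and this condition does not involve $c$.
\end{proof}

\begin{proposition}\label{prop:all}
All the lifts $\sigma_c$, $c\in\C$, are equal.
\end{proposition}

\begin{proof}
In positive genus, call $c$ \emph{ample} if it is nonseparating or has a handle on its left. In genus zero, call $c$ ample if the marked points on its left have weight at least $4$.

Peripheral curves are ample, and every other curve is ample for at least one orientation. Some curve with regular geodesic is ample for both: take a nonseparating curve or, in genus zero, one with weight $4$ on one side. By Lemma \ref{lem:rel}(2), it therefore suffices to show that all ample curves give the same lift.

In positive genus, all oriented nonseparating curves have the same type. Any other ample curve bounds a pair of pants together with two nonseparating curves. Apply Lemmas \ref{lem:inv} and \ref{lem:rel}(1).

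In genus zero, the type of a curve is determined by the set $P$ of marked points on its right, so we may write its lift as $\sigma_P$. By Lemma \ref{lem:rel}(1), $\sigma_P=\sigma_Q$ whenever $P$, $Q$ and the set of remaining points are disjoint and each has weight at least $2$.

If the complement of $P$ has weight at least $4$, it contains a set $Q$ of weight exactly $2$, and then $\sigma_P=\sigma_Q$. If $Q,Q'$ both have weight $2$, then since $W\geq8$ there is a set $Q''$ of weight $2$ disjoint from both. Hence $\sigma_Q=\sigma_{Q''}=\sigma_{Q'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

By Lemmas \ref{lem:disc} and \ref{lem:inv}, the common lift in Proposition \ref{prop:all} descends to a continuous $G$-equivariant section $\sigma:U\to\tilde Z$. By \eqref{eq:cover}, it agrees with $s$ on $U\cap V'$.

For each $g\in G$, the section $gsg^{-1}$ over $g\cdot V'$ therefore agrees with $\sigma$ on $U\cap g\cdot V'$. Since $U$ is dense, any two of these sections agree on their overlap. By \eqref{eq:orbit}, the open sets $U$ and $g\cdot V'$ cover $Z$. So the sections patch to a global section of $\tilde Z\to Z$, and $Z$ is simply connected. \qed

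\section{Grafting}\label{sec:graft}

Let $X$ be a complete oriented hyperbolic $2$-orbifold, possibly of infinite type. Let $\SSS$ be a family of disjoint admissible geodesics of length at most $\mathcal L$, and let $L:\SSS\to[0,\infty]$.

Cut $X$ along $\SSS$, and attach a flat cylinder of height $L(c)$ to each side of each $c$. When $L(c)<\infty$, glue the free ends as the sides of $c$ were glued; for degenerate $c$ this folds the single free end. The result is the grafted orbifold $X_L$, with a piecewise hyperbolic and flat metric $\tau$. Let $h$ be the complete hyperbolic metric conformal to $\tau$ on each component. We write metrics as length elements.

\subsection{A lower bound for the uniformized metric}

The curves of $\SSS$ have disjoint collars of a width depending only on $\mathcal L$. Indeed, let $\alpha\ne\beta$ be lifts of curves in $\SSS$. The line $\beta$ misses its own translates along $\alpha$ by the deck group, so its projection to $\alpha$ has length at most $\mathcal L$. This means that $\sinh d(\alpha,\beta)\ge1/\sinh(\mathcal L/2)$.

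So there is $a=a(\mathcal L)\in(0,\pi/2)$ such that each side of each $c$ has a conformal coordinate $z=x+iy$ on $X_L$, with $x\in\RR/\ell(c)\ZZ$, in which
\[
\tau=|dz|\quad(-L(c)\le y\le0),\qquad \tau=|dz|/\cos y\quad(0\le y\le a).
\]
These \emph{extended collars} meet only along the circles $y=-L(c)$, where the transition map is $z\mapsto\text{const}-z$. We take $a$ small enough that the second formula remains valid slightly beyond $y=a$.

Replace the cosine by its tangent line at $a$,
\[
\omega(y)=\cos a+(a-y)\sin a,
\]
and define a continuous conformal metric $\hat\tau$ to be $|dz|/\omega(y)$ on the extended collars and $\tau$ elsewhere.

\begin{proposition}[Metric comparison]\label{prop:ahl}
We have $h\ge(\sin a)\,\hat\tau$ everywhere on $X_L$.
\end{proposition}

\begin{proof}
Ahlfors' lemma \cite{Ah} concerns a continuous conformal metric on the disc. Suppose that near each point it dominates a smooth conformal metric of curvature at most $-1$, with equality at that point. Then it is at most the hyperbolic metric. We check this hypothesis for the lift of $(\sin a)\hat\tau$ to the universal cover.

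The metric $|dz|/\omega$ has curvature $\omega\omega''-(\omega')^2=-\sin^2a$. So $(\sin a)\hat\tau$ is smooth, with curvature at most $-1$, except on the circles $y=a$ and $y=-L(c)$.

Across both circles, $\hat\tau$ dominates the smooth continuation of $|dz|/\omega(y)$. At $y=a$, this is because $\cos y\le\omega(y)$. For $y$ slightly less than $-L(c)$, we have $\hat\tau=|dz|/\omega(-2L(c)-y)$, and $\omega$ is decreasing.
\end{proof}

\subsection{Continuity}

Let $(X^n,v^n)\to(X^\infty,v^\infty)$ smoothly, with almost isometric embeddings $\psi^n$ defined on an exhaustion of $X^\infty$. Let $(\SSS^n,L^n)$, $n\le\infty$, be grafting data with a common length bound $\mathcal L$ and with $\SSS^\infty$ finite. As in \cite{BLL}, assume that:
\begin{itemize}
\item $\psi^n$ maps each $c\in\SSS^\infty$ at constant speed onto some $c^n\in\SSS^n$, and $L^n(c^n)\to L^\infty(c)$;
\item the distance from the base point of $v^n$ to the other curves of $\SSS^n$ tends to infinity.
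\end{itemize}

\begin{theorem}[Grafting is continuous]\label{thm:C}
For $n\le\infty$, let $w^n$ be a nonzero tangent vector to $X^n_{L^n}$. Suppose that one of the following holds.
\begin{enumerate}
\item Each $w^n$ is tangent to $X^n$ cut along $\SSS^n$, and $d(\psi^n)^{-1}w^n\to w^\infty$.
\item Each $w^n$ is based in the cylinder on a fixed side of $c^n$. Its depth in the cylinder, its angle with the vertical, and the $\psi^n$-preimage of its foot on $c^n$ converge to those of $w^\infty$.
\end{enumerate}
Let $Y^n$ be the component of $X^n_{L^n}$ containing $w^n$, with its hyperbolic metric $h^n$, and rescale $w^n$ to unit length. Then $(Y^n,w^n)\to(Y^\infty,w^\infty)$ smoothly.
\end{theorem}

\begin{proof}
\emph{Step 1: comparison maps.} We define embeddings $\Psi_n$ of an exhaustion of $Y^\infty$ into $Y^n$, in two stages. First change the heights of the cylinders from $L^\infty(c)$ to $L^n(c^n)$. If $L^\infty(c)<\infty$, stretch the $y$-interval $[-L^\infty(c),a]$ affinely onto $[-L^n(c^n),a]$. Otherwise use the identity on $\{y>-L^n(c^n)\}$. Then apply $\psi^n$ off the cylinders and $\psi^n|_c\times\mathrm{id}$ on them.

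These maps are piecewise smooth, and $\Psi_n^*\tau^n/\tau^\infty\to1$ uniformly on compact sets. The ratio $\hat\tau/\tau$ is a fixed continuous function of $y$, equal to $1$ off the extended collars. Also $y\circ\Psi_n\to y$ on these collars, and the collars of the additional curves recede. So $\Psi_n^*\hat\tau^n/\hat\tau^\infty\to1$ uniformly on compact sets as well.

\smallskip\noindent\emph{Step 2: the images are large.} The metric $\hat\tau^\infty$ is complete, since $\int_{-\infty}^0dy/\omega=\infty$. So for each $R$ and large $n$, the $\Psi_n$-image of a fixed compact set contains the $\hat\tau^n$-ball of radius $R$ about the base point of $w^n$. By Proposition \ref{prop:ahl}, it contains the $h^n$-ball of radius $R\sin a$.

\smallskip\noindent\emph{Step 3: charts at the base vectors.} On a fixed small disc about $0\in\mathbb C$, choose holomorphic orbifold immersions $\chi_n$ into $Y^n$. We require that $\chi_n$ take the positive real direction at $0$ to the direction of $w^n$, and that $\Psi_n^{-1}\chi_n\to\chi_\infty$ uniformly.

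If $w^\infty$ is based off the closed cylinders, use local $\tau^n$-isometries from the Poincar\'e disc. Otherwise use $\zeta\mapsto z_n+e^{i\theta_n}\zeta$ in the collar coordinate, where $z_n$ and $\theta_n$ are the position and angle of $w^n$. Either of (1) and (2) gives the required convergence.

Choose holomorphic universal coverings $p_n:\DD\to Y^n$ such that $\chi_n$ has a lift $\tilde\chi_n$ with $\tilde\chi_n(0)=0$ and $\tilde\chi_n'(0)>0$. The deck group $\Gamma_n$ is then the group associated to $(Y^n,w^n)$.

\smallskip\noindent\emph{Step 4: normal families.} Lift the maps $\Psi_n^{-1}\chi_n$ to maps $\eta_n\to\tilde\chi_\infty$. Lift $\Psi_np_\infty$ to $k_n$ and $\Psi_n^{-1}p_n$ to $l_n$, normalized by $k_n\eta_n=\tilde\chi_n$ and $l_n\tilde\chi_n=\eta_n$. By Steps 1 and 2, these are maps into $\DD$, defined on discs exhausting $\DD$, whose dilatations tend to $1$ locally uniformly. They are inverse to one another on discs about $0$ where the compositions are defined.

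Bounded $K$-quasiregular maps form a normal family, and limits as $K\to1$ are holomorphic \cite{Ri}. So every subsequence has a further subsequence along which $k_n\to k$ and $l_n\to l$. Here $k$ and $l$ are mutually inverse holomorphic self-maps of $\DD$ fixing $0$, and hence are rotations. The holomorphic maps $\tilde\chi_n=k_n\eta_n$ converge to $k\tilde\chi_\infty$ and have positive derivative at $0$. Therefore $k=l=\mathrm{id}$.

If $\gamma\in\Gamma_\infty$, then $k_n\gamma$ and $k_n$ lift the same map. So $k_n\gamma=\gamma_nk_n$ on a fixed disc for some $\gamma_n\in\Gamma_n$, and $\gamma_n\to\gamma$. Conversely, suppose $\gamma_n\in\Gamma_n$ converges to $\gamma$ along a subsequence. Then $l_n\gamma_n=\beta_nl_n$ for some $\beta_n\in\Gamma_\infty$, so $\beta_n\to\gamma$ and $\gamma\in\Gamma_\infty$. Thus $\Gamma_n\to\Gamma_\infty$, and (F1) finishes the proof.
\end{proof}

\end{document}
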